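\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fB}{\mathfrak{B}}
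\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Ebar}{E^{\mathrm{bar}}_K}
\newcommand{\Ereg}{E^{\mathrm{reg}}_{K,k}}
\newcommand{\Emax}{E^{\max}}

\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\title{The front of multidimensional branching Brownian motion at all depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Zeitouni proved that the width of branching Brownian motion in $\R^d$, at depth of order $L$ behind its farthest particle, has a scaling limit with exponent $3/2$ when the time $t$ tends to infinity before $L$. We describe this front at time $t$ at every depth. Their scaling limit holds up to a depth $x(t)\to\infty$ if and only if $\frac{d-1}{2\sqrt2}\log t-x(t)\to\infty$. In a window of order one around this threshold the width jumps from order $(\log t)^{3/2}$ to order $\sqrt t$. There it converges to a functional of a Cox process, driven by the derivative martingale in the direction of the farthest particle. Past the window the front is asymptotically a sphere, which closes in a second such window. Below the threshold we also find the second-order term, which breaks the rotational symmetry of the limit.
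\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$, and consider binary branching Brownian motion (BBM) in $\R^d$. One particle starts at the origin, particles follow independent standard Brownian motions, and each splits in two at rate $1$. We write $\cN_t$ for the population at time $t$, and $\B_s(v)$ for the position at time $s\le t$ of the ancestor of $v\in\cN_t$. Let $u^*\in\cN_t$ be the particle farthest from the origin, $R_t^*$ its norm and $\theta_t^*$ its direction. Set
\[
 m_t(D):=\sqrt2\,t+\tfrac{D-4}{2\sqrt2}\log(t\vee1),\qquad m_t:=m_t(d),\qquad \mu_t:=m_t(1).
\]
Mallein \cite{Mallein} showed that $R_t^*$ is tight around $m_t$. The largest displacement in a fixed direction is tight around the smaller value $\mu_t$, by Bramson \cite{Bramson}. Thus $u^*$ sits at the end of a spike.

Kim and Zeitouni \cite{KZ} found the shape of the tip of this spike. At depth $sL$ behind $u^*$ its width is $8^{1/4}L^{3/2}\rho(s)$ to leading order, for an explicit random function $\rho$. In their theorem $t$ tends to infinity before $L$, so it gives no range of depths at a given time. How far back does this shape persist, and what replaces it? This paper answers both questions.

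\subsection{The front and the length of the spike}
We write points as $p=(p^{(1)},p^{(2)})\in\R\times\R^{d-1}$, and $\arg y:=y/\|y\|$. For $\omega\in\S^{d-1}$, let $\cR_\omega$ be the rotation in the plane of $\omega$ and $\e_1$ that takes $\omega$ to $\e_1$ (any rotation doing so, if $\omega=-\e_1$). The configuration in the frame of $u^*$ is
\[
 \cX_t:=\{\cR_{\theta_t^*}\B_t(v):v\in\cN_t\}.
\]
Fix $\epsilon\in(0,1)$ throughout, and for $\theta\in\S^{d-2}$ let $\cK_\theta:=\{\psi\in\S^{d-2}:\psi\cdot\theta\ge1-\epsilon\}$.

\begin{definition}[The front, after \cite{KZ}]
The \emph{slab at depth} $x\ge0$ is $\{p:p^{(1)}-R_t^*\in(-x,-x+1]\}$. The \emph{front} is
\[
 \h_t(x,\theta):=\max\big\{\|p^{(2)}\|:\ p\in\cX_t\text{ is in the slab at depth }x,\ p^{(2)}\ne0,\ \arg p^{(2)}\in\cK_\theta\big\},
\]
with $\max\emptyset:=0$.
\end{definition}

The definition in \cite{KZ} uses the two-sided cap $\cK_\theta\cup\cK_{-\theta}$. That front equals $\h_t(x,\theta)\vee\h_t(x,-\theta)$, so our results describe it too. Let $R$ be a Bessel(3) process started at $0$, and define
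\begin{gather*}
 \rho(s):=\Big(\sup_{\sigma\ge0}\sigma(s-R_\sigma)\Big)^{1/2},\\
 \ell_t^+:=m_t-\mu_t=\tfrac{d-1}{2\sqrt2}\log t,\qquad
 \ell_t^-:=m_t+\mu_t=2\sqrt2\,t+\tfrac{d-7}{2\sqrt2}\log t .
\end{gather*}
Our first result gives the exact range of the exponent $3/2$.

\begin{maintheorem}\label{thm:spike}
Fix $T>0$ and let $L=L(t)\to\infty$. As $t\to\infty$, the convergence
\[
 \big(8^{-1/4}L^{-3/2}\,\h_t(sL,\theta)\big)_{s\in[0,T],\,\theta\in\S^{d-2}}\ \Rightarrow\ \big(\rho(s)\big)_{s\in[0,T],\,\theta\in\S^{d-2}}
\]
holds in the uniform norm if and only if $\ell_t^+-TL\to+\infty$.
\end{maintheorem}

\begin{remark}
Theorem~\ref{thm:spike} contains \cite[Theorem~1]{KZ}: if the iterated limit failed, the convergence would fail for some arbitrarily slowly growing $L(t)$. Our proof does not use that theorem.
\end{remark}

\begin{remark}
By G\"artner's theorem \cite{Gartner}, the probability that a given unit ball is occupied drops near the radius $\sqrt2t-\frac{d+2}{2\sqrt2}\log t=m_t-2\ell_t^+$. The spike therefore ends halfway between $u^*$ and this radius.
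\end{remark}

\subsection{The front beyond the spike}
At depth $\ell_t^+$ the slab starts to meet particles that are only distantly related to $u^*$. To describe them we use the limit
\[
 D_\infty(\omega):=\lim_{t\to\infty}\sum_{v\in\cN_t}\big(\sqrt2t-\omega\cdot\B_t(v)\big)e^{\sqrt2(\omega\cdot\B_t(v)-\sqrt2t)}
\]
of the derivative martingale. For each $\omega$ it exists and is positive almost surely \cite{LS}. Its integral $\bar D:=\int_{\S^{d-1}}D_\infty(\omega)\,\d\omega$ is almost surely finite \cite{SBM}. Given the BBM, let $\zeta\in\R$ and $\vartheta\in\S^{d-1}$ be independent, with
\[
 \P(\zeta\le y\mid\mathrm{BBM})=\exp(-\fc_d\bar De^{-\sqrt2y}),\qquad
 \P(\vartheta\in\d\omega\mid\mathrm{BBM})=\bar D^{-1}D_\infty(\omega)\,\d\omega .
\]
The pair $(\zeta,\vartheta)$ is the limit in law of $(R_t^*-m_t,\theta_t^*)$ \cite{BKLMZ}. Given all of the above and a sign $\pm$, let $(\xi_i)$ be a Poisson process on $\R$ with intensity $\fc_1D_\infty(\pm\vartheta)e^{-\sqrt2z}\d z$. The constants $\fc_d,\fc_1>0$ are specified in Section~\ref{sec:previous}. Independently, let $\cD^{(i)}$ be i.i.d.\ copies of the decoration $\cD$ of one-dimensional BBM, and let $\mathbf N_i$ be i.i.d.\ standard Gaussian vectors in $\R^{d-1}$. For $x\in\R$ define
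\[
 \mathfrak H^\pm(x,\theta):=\max\big\{\|\mathbf N_i\|:\ \arg\mathbf N_i\in\cK_\theta,\ \pm(\xi_i+\Delta)-\zeta\in(-x,-x+1]\text{ for some }\Delta\in\cD^{(i)}\big\}.
\]

\begin{maintheorem}\label{thm:window}
For each sign, in the sense of finite-dimensional distributions as $t\to\infty$,
\[
 \big(t^{-1/2}\,\h_t(\ell_t^\pm+x,\theta)\big)_{x\in\R,\,\theta\in\S^{d-2}}\ \Rightarrow\ \big(\mathfrak H^\pm(x,\theta)\big)_{x\in\R,\,\theta\in\S^{d-2}} .
\]
\end{maintheorem}

Between the two windows the front is deterministic to leading order. Let
\[
 w=w_t(x):=\min(x-\ell_t^+,\ \ell_t^--x).
\]

\begin{maintheorem}\label{thm:bulk}
There is $C=C(d)$ with the following property. For every $\alpha>0$ there is $K$ such that for all large $t$, with probability at least $1-\alpha$,
\[
 \Big|\frac{\h_t(x,\theta)^2}{(x-\ell_t^+)(\ell_t^--x)}-1\Big|\le\frac{C\log w}{w}
 \qquad\text{for all }x\in[\ell_t^++K,\ell_t^--K],\ \theta\in\S^{d-2},
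\]
and $\h_t(x,\theta)=0$ for all $x\ge\ell_t^-+K$ and all $\theta$.
\end{maintheorem}

In particular $\h_t(x,\theta)\sim8^{1/4}\sqrt{t(x-\ell_t^+)}$ when $1\ll x-\ell_t^+\ll t$, so the exponent changes from $3/2$ to $1/2$. Together, Theorems~\ref{thm:spike}--\ref{thm:bulk} give the leading order of the front at all diverging depths. We do not identify the best constant in the error term of Theorem~\ref{thm:bulk}.

\subsection{The spike to second order}
We obtain Theorem~\ref{thm:spike} from a pathwise approximation. Define the \emph{spine} $\cS$ and its fluctuations $(A,\Y)$ by
\begin{equation}\label{eq:spine}
 \cS_\tau:=\cR_{\theta_t^*}\B_{t-\tau}(u^*)=\big(R_t^*(1-\tau/t)-A_\tau,\ \Y_\tau\big),\qquad 0\le\tau\le t .
\end{equation}
Let $I_x:=\{\tau\le t/2:A_\tau\le x\}$ and $\chi_\theta(y):=\max_{\psi\in\cK_\theta}\psi\cdot y$. For $\tau\in I_x$ put $h_\tau(x):=8^{1/4}\sqrt{\tau(x-A_\tau)}$, and set
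\[
 \Phi_t(x):=\max_{\tau\in I_x}h_\tau(x),\qquad
 \Psi_t(x,\theta):=\max_{\tau\in I_x}\big(h_\tau(x)+\chi_\theta(\Y_\tau)\big).
\]

\begin{maintheorem}\label{thm:second}
{\rm(a)} For all $\eta,\alpha>0$ there is $K$ such that for all large $t$, with probability at least $1-\alpha$,
\[
 |\h_t(x,\theta)-\Psi_t(x,\theta)|\le K+x^{1/2+\eta}\qquad\text{for all }x\in[0,\ell_t^+-K],\ \theta\in\S^{d-2}.
\]
{\rm(b)} Fix $s>0$, and let $L\to\infty$ with $\ell_t^+-sL\to\infty$. Then, in the uniform norm in $\theta$,
\[
 \Big(\frac{\Phi_t(sL)}{8^{1/4}L^{3/2}},\ \frac{\h_t(sL,\theta)-\Phi_t(sL)}{L}\Big)\ \Rightarrow\ \big(\rho(s),\ \chi_\theta(\W_{\sigma_s})\big).
\]
Here $\sigma_s$ is the almost surely unique maximizer of $\sigma(s-R_\sigma)$, and $\W$ is a standard Brownian motion in $\R^{d-1}$ independent of $R$.
\end{maintheorem}

To second order, then, a cross-section of the spike is a ball whose center lies at distance of order $L$ from the axis. For $d=2$ this gives $L^{-1}(\h_t(sL,1)-\h_t(sL,-1))\Rightarrow2\W_{\sigma_s}$.

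\subsection{Earlier work}
The convergence in law of $R_t^*-m_t$ was proved in \cite{KLZ}. The extremal process in polar coordinates was found in \cite{BKLMZ}, extending the one-dimensional results of \cite{ABBS,ABK13}. Graham, Mytnik and Ryzhik \cite{GMR} recently showed that $D_\infty$ is nowhere locally bounded. In particular, Theorem~\ref{thm:window} cannot be deduced from a fixed-direction statement by continuity of $D_\infty$.

The closest work is \cite{KZ}, and three ideas below come from there: the front is traced by the clouds of particles born along the spine; each cloud behaves like a filled ball; and optimizing over the age of the cloud produces $\rho$. A related variational problem governs the level sets of the one-dimensional cluster \cite{HLW}. The analysis in \cite{KZ} takes place in the $t=\infty$ cluster, where the particles responsible for the transition are no longer present. We work at finite $t$, using a spine formula that in dimension one appears in \cite{ABBS,CHL}. The stopping argument in Lemma~\ref{lem:barrier} and the entropic repulsion in Lemma~\ref{lem:regular} have well-known one-dimensional versions \cite{Bramson,ABK11}. Comparison with a Bessel process through a change of measure is also standard; see \cite{Roberts}.

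\subsection{Outline of the proofs}
Section~\ref{sec:prelim} contains estimates for a single BBM. In Section~\ref{sec:reduction} we deduce Theorem~\ref{thm:spike} and Theorem~\ref{thm:second}(b) from the other results and a scaling limit for the spine.

The main tool is in Section~\ref{sec:spine}. Outside an event of small probability, the BBM seen from $u^*$ has a density, bounded in $L^2$ uniformly in $t$, with respect to a simple product measure. Under that measure $A$ is a shifted Bessel(3) bridge, $\Y$ is a Brownian bridge, and the clouds are independent unconditioned BBMs. This controls the whole spine at once.

A cloud born near time $0$ reaches only $\mu_t+O(1)$ in the direction of $u^*$, and the repulsion of the spine holds the clouds born at intermediate times further back. Hence only young clouds are seen at depths well below $\ell_t^+$, which leads to Theorem~\ref{thm:second}(a) in Section~\ref{sec:spike}. Between the windows, the oldest cloud alone gives the lower bound in Theorem~\ref{thm:bulk} (Section~\ref{sec:bulk}). For Theorem~\ref{thm:window}, we show in Section~\ref{sec:window} that the particles in the window are asymptotically unaffected by resampling the BBM after a large fixed time, with $\theta_t^*$ kept fixed.

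\subsection{Notation}
The constants $c,C>0$ may change from line to line. They may depend on $d$, $\epsilon$ and on parameters fixed in the argument at hand, but never on $t$, $\tau$ or $x$. We write $\cF_n$ for the history of the BBM up to time $n$, and $\hat\tau:=\min(\tau,t-\tau)$.

\section{Estimates for a single BBM}\label{sec:prelim}

\subsection{Preliminaries and previous results}\label{sec:previous}
Let $M_\tau:=\max_{v\in\cN_\tau}\B_\tau^{(1)}(v)$. The family $(M_\tau-\mu_\tau)_{\tau\ge0}$ is tight \cite{Bramson}. For BBM in any dimension $D\ge1$, Mallein \cite{Mallein} proved that $R_\tau^*-m_\tau(D)$ is tight, and that $\P(R_\tau^*\ge m_\tau(D)+z)\le Cze^{-\sqrt2z}$ for $1\le z\le\sqrt\tau$. If $z\ge\sqrt\tau\vee1$, the first moment $e^\tau\P(\|\B_\tau\|\ge m_\tau(D)+z)$ is at most $Cz^Ce^{-\sqrt2z}$. Hence for each $\lambda\in(0,\sqrt2)$,
\begin{equation}\label{eq:tail}
 \P(R_\tau^*\ge m_\tau+z)+\P(M_\tau\ge\mu_\tau+z)\le Ce^{-\lambda z}\qquad(\tau\ge0,\ z\in\R).
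\end{equation}
We take $\lambda=1$ except in Section~\ref{sec:window}. The following two results are used only in that section.

The first is \cite[Theorem~1.1]{BKLMZ}. For any starting point of the BBM, the point process
\[
 \cE_t:=\sum_{v\in\cN_t}\delta_{(\|\B_t(v)\|-m_t,\ \arg\B_t(v))}
\]
converges in law to a decorated Poisson process. Its leaders have intensity $\sqrt2\,\fc_de^{-\sqrt2y}\d y\,D_\infty(\omega)\d\omega$, and each is decorated in the radial coordinate by an independent copy of $\cD$. The point process $\cD$ lives on $(-\infty,0]$ and has an atom at $0$. For each $\omega$ we have the usual almost sure decomposition over the subtrees at time $n$:
\begin{equation}\label{eq:decomp}
 D_\infty(\omega)=\sum_{v\in\cN_n}e^{\sqrt2(\omega\cdot\B_n(v)-\sqrt2n)}D_\infty^v(\omega).
\end{equation}
Applying the theorem to each subtree shows that it also holds conditionally on $\cF_n$. Put $\zeta_t:=R_t^*-m_t$. Then almost surely, for every $K$ and every spherical cap $U$, as $t\to\infty$,
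\begin{gather}
 \mathrm{Law}\big((\zeta_t,\theta_t^*)\mid\cF_n\big)\to\mathrm{Law}\big((\zeta,\vartheta)\mid\cF_n\big),\label{eq:stable}\\
 \P\big(\cE_t([-K,\infty)\times U)=0\mid\cF_n\big)\to\E\big[\exp\big(-\fc_de^{\sqrt2K}\textstyle\int_UD_\infty\big)\mid\cF_n\big].\label{eq:void}
\end{gather}

The second concerns the one-dimensional BBM $\B^{(1)}$. Group the particles of $\cN_t$ into \emph{clans} according to their ancestor at time $t-\sqrt t$. Record for each clan its maximum minus $\mu_t$, and the positions of its members relative to that maximum. This point process converges in law to a Poisson process with random intensity
\begin{equation}\label{eq:1d}
 \fc_1D_\infty(\e_1)e^{-\sqrt2z}\d z\otimes\mathrm{Law}(\cD);
\end{equation}
see \cite{ABBS,ABK13}, and \cite[Section~1.1]{CHL} for this formulation. Moreover, for fixed $K$, the number of particles above $\mu_t-K$ is tight. With probability tending to $1$, no two of them split during $[\sqrt t,t-\sqrt t]$ \cite[Theorem~2.1]{ABK11}.

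\subsection{An outer and an inner bound}
Near a fixed axis, the BBM extends only to radius about $\mu_\tau$. Set $C_0:=2d+2$.

\begin{lemma}\label{lem:outer}
For $\tau\ge1$ and $z\ge0$,
\[
 \P\Big(\exists v\in\cN_\tau:\ \|\B_\tau(v)\|\ge\mu_\tau+z+C_0\log\big(1+\|\B_\tau^{(2)}(v)\|/\sqrt\tau\big)\Big)\le Ce^{-z/2}.
\]
\end{lemma}

\begin{proof}
Take such a particle, and the integer $j\ge1$ with $j-1\le\|\B^{(2)}_\tau(v)\|/\sqrt\tau<j$. Since $\mu_\tau\ge\tau$, its direction lies in $\{\omega:\|\omega^{(2)}\|\le j/\sqrt\tau\}$. This set is covered by $Cj^{d-1}$ balls of radius $\tau^{-1/2}$ centered on $\S^{d-1}$. For one of the centers $e$,
\[
 e\cdot\B_\tau(v)\ge\big(1-\tfrac1{2\tau}\big)(\mu_\tau+z+C_0\log j)\ge\mu_\tau-1+\tfrac12(z+C_0\log j).
\]
By \eqref{eq:tail}, the probability is at most $\sum_jCj^{d-1-C_0/2}e^{-z/2}$.
\end{proof}

Slightly inside that radius, thin targets are hit with high probability. The proof uses the standard device of creating many independent attempts early on.

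\begin{lemma}\label{lem:inner}
For every $q\ge1$ there are $c_q$ and $w_0$ such that the following holds for $w_0\le w\le\tau$ and $e\in\S^{d-1}$. With probability at least $1-w^{-q}$, some $v\in\cN_\tau$ satisfies
\[
 \B_\tau(v)=(\mu_\tau-c_q\log w+\xi)\,e+z',\qquad|\xi|\le\tfrac18,\quad z'\perp e,\quad\|z'\|\le\sqrt\tau/w .
\]
\end{lemma}

\begin{proof}
We may take $e=\e_1$. Let $u:=2(q+d+1)\log w$, and choose $c_q$ so that $c_q\log w=6u$. Put $a:=\mu_\tau-6u$. The variable $|\cN_u|$ is geometric with mean $e^u$. Together with \eqref{eq:tail}, this shows that outside an event of probability $Ce^{-u/2}$ there are at least $e^{u/2}=w^{q+d+1}$ particles at time $u$, all of norm at most $2u$.

Consider one of them, at position $y$. Since $1\le\frac{\d}{\d\tau}\mu_\tau\le\sqrt2$ for $\tau\ge3$, there is $\tau'\in[\tau-8u,\tau-2u]$ with $\mu_{\tau'}=a-y^{(1)}$. Select its descendant at time $u+\tau'$ with the largest first coordinate. With probability at least $1/2$, that coordinate is within a constant of $a$. Follow one line of descent for the remaining time, which lies in $[u,7u]$. The first coordinate then ends within $1/8$ of $a$ with probability at least $cu^{-1/2}$.

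This selection ignores the other coordinates. They therefore form an independent Gaussian vector with mean $y^{(2)}$ and covariance $(\tau-u)\mathrm{Id}$. As $\|y^{(2)}\|\le2u\le\sqrt\tau$, its norm is at most $\sqrt\tau/w$ with probability at least $cw^{-(d-1)}$. For large $w$, each particle at time $u$ thus succeeds with probability at least $w^{-d}$, independently of the others. All of them fail with probability at most $\exp(-w^{q+1})$.
\end{proof}

\section{Proof of Theorem~\ref{thm:spike}}\label{sec:reduction}

We use Theorems~\ref{thm:window}, \ref{thm:bulk} and~\ref{thm:second}(a), together with the following result from Section~\ref{sec:spine}.

\begin{proposition}\label{prop:bessel}
Let $L\to\infty$ with $L^2/t\to0$. Then $L^{-1}(A_{\sigma L^2},\Y_{\sigma L^2})_{\sigma\ge0}\Rightarrow(R,\W)$ locally uniformly. Moreover, for every $T>0$,
\[
 \lim_{N\to\infty}\limsup_{t\to\infty}\P\big(I_{TL}\not\subset[0,NL^2]\big)=0 .
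\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:spike}]
Suppose that $\ell_t^+-TL\to\infty$, so that $L=O(\log t)$. On the event $I_{TL}\subset[0,NL^2]$ we have, for all $s\le T$,
\[
 8^{-1/2}L^{-3}\Phi_t(sL)^2=\max_{\sigma\le N}\sigma\big(s-L^{-1}A_{\sigma L^2}\big),\qquad
 |\Psi_t(sL,\theta)-\Phi_t(sL)|\le\max_{\tau\le NL^2}\|\Y_\tau\| .
\]
The first maximum is a continuous function of the rescaled path, with values in $C[0,T]$. The second is of order $L$ in probability. Since $R$ is transient, the supremum defining $\rho$ on $[0,T]$ can also be restricted to $\sigma\le N$, with probability tending to $1$ as $N\to\infty$. Proposition~\ref{prop:bessel} therefore gives $8^{-1/4}L^{-3/2}\Psi_t(sL,\theta)\Rightarrow\rho(s)$ uniformly. Theorem~\ref{thm:second}(a) lets us replace $\Psi_t$ by $\h_t$.

Conversely, suppose that $TL-\ell_t^+\to x_0\in(-\infty,\infty]$ along a subsequence. If $x_0$ is finite, then $\mathfrak H^+(x_0-1,\theta)>0$ with positive probability. By Theorem~\ref{thm:window}, the front at depth $\ell_t^++x_0-1\le TL$ is then at least $c\sqrt t$ with probability bounded below. Since $L=O(\log t)$, the supremum of the rescaled front is not tight.

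Now let $x_0=\infty$. If $L\ge t^{3/4}$ along a further subsequence, then $\h_t\le R_t^*$ shows that the rescaled front tends to $0$. Otherwise Theorem~\ref{thm:bulk} shows that $\h_t(TL,\theta)$ is asymptotic in probability to a deterministic quantity. In both cases any limit in law at $s=T$ is constant. But $\rho(T)$ is finite and has unbounded support, because $R$ can stay below $T/2$ for arbitrarily long.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:second}{\rm(b)}]
The function $\rho^2$ is convex, and each maximizer of $\sigma(s-R_\sigma)$ is a subgradient at $s$. By Fubini's theorem the maximizer is almost surely unique for almost every $s$. By Brownian scaling this holds for every $s>0$.

By Proposition~\ref{prop:bessel} and Skorokhod's theorem we may assume, along subsequences, that the rescaled spine converges almost surely and that $L^{-2}\max I_{sL}$ stays bounded. Let $\tau'$ attain $\Phi_t(sL)$, and let $\tau_\theta$ attain $\Psi_t(sL,\theta)$. Then
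\[
 \chi_\theta(\Y_{\tau'})\le\Psi_t(sL,\theta)-\Phi_t(sL)\le\chi_\theta(\Y_{\tau_\theta}),\qquad h_{\tau_\theta}(sL)\ge\Phi_t(sL)-O(L).
\]
By uniqueness, $\tau'/L^2$ and $\tau_\theta/L^2$ tend to $\sigma_s$, uniformly in $\theta$. Since $\chi_\theta$ is $1$-Lipschitz, the claim follows from part (a) with $\eta<1/2$.
\end{proof}

\section{The law of the spine and the proof of Proposition~\ref{prop:bessel}}\label{sec:spine}

\subsection{Comparison with a product measure}
Write $r:=R_t^*$. Suppose that a particle splits from the ancestral line of $u^*$ at time $t-\tau_i$. Its descendants occupy a subset $\cS_{\tau_i}+\fB_i$ of $\cX_t$, which we call a \emph{cloud of age} $\tau_i$. The set $\cX_t$ consists of $r\e_1$ and the clouds. With $\Pi:=\{(\tau_i,\fB_i)\}$, it is a function of the data $(r,A,\Y,\Pi)$. For arbitrary such data, let $\Emax$ be the event that all points of all clouds have norm at most $r$.

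Under $\P^{\mathrm{br}}$, let $(A,\Y)$ be a standard Brownian bridge in $\R^d$ from $0$ to $0$ of length $t$. Independently, let the ages form a Poisson process of rate $2$ on $[0,t]$, and let the $\fB_i$ be independent copies of $\{\B_{\tau_i}(v):v\in\cN_{\tau_i}\}$.

The many-to-one formula with spine (see \cite{CR} or \cite[Section~2.2]{CHL}) states that a sum over $\cN_t$ has expectation $e^t$ times the expectation for a single Brownian particle, which emits independent BBMs at rate $2$. We apply it with the indicator that this particle is the farthest one, condition on its endpoint, and use rotation invariance. For every nonnegative $F$ this gives
\begin{equation}\label{eq:palm}
 \E F(r,A,\Y,\Pi)=\int_0^\infty f_t(r)\,\E^{\mathrm{br}}\big[F(r,A,\Y,\Pi)\mathbf 1_{\Emax}\big]\d r,
\end{equation}
where $f_t(r):=|\S^{d-1}|\,r^{d-1}(2\pi t)^{-d/2}e^{t-r^2/2t}$. If $|r-m_t|\le K$, direct computation gives
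\begin{equation}\label{eq:elementary}
 f_t(r)\le C(K)\,t,\qquad |m_\tau-r\tau/t|\le K+C(d)\log(2+\hat\tau)\quad(0\le\tau\le t).
\end{equation}

Let $g(\tau):=c_g\log(1+\hat\tau)$, and define
\[
 \Ebar:=\{|r-m_t|\le K,\ A_\tau>-K-g(\tau)\text{ for all }\tau\in[0,t]\}.
\]

\begin{lemma}[Barrier]\label{lem:barrier}
If $c_g=c_g(d)$ is large enough, then $\lim_{K\to\infty}\liminf_{t\to\infty}\P(\Ebar)=1$.
\end{lemma}

\begin{proof}
Choose $C_1$ with $\P(M_\tau\ge\mu_\tau-C_1)\ge1/2$ for all $\tau$. For any $T$ and $z$,
\begin{equation}\label{eq:stop}
 \P(\exists s\le T:\ R_s^*\ge z-\mu_{T-s})\le2\,\P(R_T^*\ge z-C_1).
\end{equation}
To see this, stop at the first such $s$, and project the descendants of the farthest particle on its direction.

Apply \eqref{eq:stop} with $(T,z)=(t,m_t+K_0)$, and with $(T,z)=(n,m_n+K_0+2\log n)$ for all integers $n\ge1$. By \eqref{eq:tail}, outside an event of probability $Ce^{-K_0}$,
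\[
 R^*_{t-\tau}\le m_t+K_0-\mu_\tau\quad(\tau\le t),\qquad R_s^*\le m_s+K_0+C\log(2+s)\quad(s\ge0).
\]
By tightness we may also assume $|r-m_t|\le K_0$. Now $A_\tau\ge r(1-\tau/t)-R^*_{t-\tau}$. Use the first bound for $\tau\le t/2$, the second for $\tau\ge t/2$, and then \eqref{eq:elementary}. This gives $A_\tau\ge-3K_0-C(d)\log(2+\hat\tau)$.
\end{proof}

We now define a probability measure $\Q=\Q_{t,K}$ under which $r$, $A$, $\Y$ and $\Pi$ are independent. The variable $r$ is uniform on $[m_t-K,m_t+K]$, and $\Y$ and $\Pi$ are as under $\P^{\mathrm{br}}$. Finally $A:=V-K-g$, where $V$ is a Bessel(3) bridge from $K$ to $K$ of length $t$.

We realize $V_\tau=\|\beta_\tau+K(1-\tau/t)\e_1+K(\tau/t)\omega_0\|$, where $\beta$ is a Brownian bridge in $\R^3$ from $0$ to $0$ and $\omega_0\in\S^2$ is independent of $\beta$. In particular,
\begin{equation}\label{eq:Abeta}
 \big|A_\tau-\|\beta_\tau\|\big|\le2K+g(\tau).
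\end{equation}
The function $g$ is concave. The positive measure $\nu:=-g''$ on $(0,t)$ has density $c_g(1+\hat\tau)^{-2}$, plus an atom of mass $2c_g/(1+t/2)$ at $t/2$. Hence
\begin{equation}\label{eq:nu}
 \int_{\{\hat\tau>n\}}\sqrt{1+\hat\tau}\ \nu(\d\tau)\le C(1+n)^{-1/2}\qquad(n\ge0).
\end{equation}

\begin{lemma}[Density]\label{lem:density}
Restricted to $\Ebar$, the $\P$-law of $(r,A,\Y,\Pi)$ has density
\[
 Z=c_t(r)\,e^{J}\,\mathbf 1_{\Emax},\qquad J:=\int V_\tau\,\nu(\d\tau),
\]
with respect to $\Q$. Here $0\le c_t(r)\le C(K)$ and $\E^\Q[e^{2J}]\le C(K)$. Consequently, for every event $F$,
\begin{equation}\label{eq:transfer}
 \P(F)\le\P\big((\Ebar)^c\big)+C(K)\,\Q(F)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
The function $g$ vanishes at $0$ and $t$. By the Cameron--Martin formula and integration by parts, the $\P^{\mathrm{br}}$-law of $A+g$ has density $\exp(\int b\,\d\nu-\frac12\int g'^2)$ with respect to the law of a Brownian bridge $b$. The event $\{\min b>-K\}$ has probability $1-e^{-2K^2/t}$. Conditionally on it, $b+K$ has the law of $V$. Inserting this in \eqref{eq:palm} gives the formula, with
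\[
 c_t(r)=2Kf_t(r)\big(1-e^{-2K^2/t}\big)\exp\big(-K\nu((0,t))-\tfrac12\textstyle\int g'^2\big).
\]
This is bounded, by \eqref{eq:elementary}.

Next, $V_\tau\le K+\|\beta_\tau\|$, and each coordinate of $\beta_\tau$ has variance at most $\hat\tau$. Apply Jensen's inequality to the probability measure proportional to $\sqrt{1+\hat\tau}\,\nu(\d\tau)$. By \eqref{eq:nu},
\[
 \E^\Q[e^{2J}]\le\sup_\tau\E^\Q\big[\exp\big(CV_\tau/\sqrt{1+\hat\tau}\big)\big]\le C(K).
\]
The Cauchy--Schwarz inequality gives \eqref{eq:transfer}.
\end{proof}

\subsection{Regularity of the spine and the clouds}
Fix $\delta\in(0,1/100)$, and let $c_*:=c_{d+1}$ be the constant of Lemma~\ref{lem:inner}. Let $\Ereg$ be the event that $|r-m_t|\le K$ and the following hold.
\begin{enumerate}[(R1)]
\item If $\hat\tau\le k$, then $|A_\tau|,\|\Y_\tau\|\le k$. If $\hat\tau\ge k$, then $\hat\tau^{1/2-\delta}\le A_\tau\le\hat\tau^{1/2+\delta}$ and $\|\Y_\tau\|\le\hat\tau^{1/2+\delta}$.
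\item If $k\le\tau\le t/4$, the interval $[\tau,\tau+\log^2\tau]$ contains an age. For all $\tau'$ in this interval, $|A_{\tau'}-A_\tau|+\|\Y_{\tau'}-\Y_\tau\|\le\tau^\delta$.
\item Every $z\in\fB_i$ satisfies $\|z\|\le m_{\tau_i}+k+2\log(1+\hat\tau_i)$. If $\tau_i\ge t/2$, it also satisfies
\[
 \|z\|\le\mu_{\tau_i}+k+4\log(1+\hat\tau_i)+C_0\log\big(1+\|z^{(2)}\|/\sqrt{\tau_i}\big).
\]
\item If $\tau_i\ge k$, every point of norm $\mu_{\tau_i}-c_*\log\tau_i$ is within distance $1/3$ of $\fB_i$.
\end{enumerate}

\begin{lemma}\label{lem:regular}
For each $K$, $\lim_{k\to\infty}\liminf_{t\to\infty}\Q(\Ereg)=1$. Hence for every $\alpha>0$ there is $K$ such that $\liminf_t\P(\Ereg)>1-\alpha$ for all large $k$.
\end{lemma}

\begin{proof}
On $[0,t/2]$, the law of the bridge $(\beta,\Y)$ has density at most $2^{(d+2)/2}$ with respect to Wiener measure. The same holds for its time reversal. For Brownian motion, almost surely and for all large $\tau$:
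\begin{itemize}
\item the norm is at most $\tau^{1/2+\delta/2}$;
\item in dimension $3$, the norm is at least $\tau^{1/2-\delta/2}$ (the Dvoretzky--Erd\H{o}s test);
\item the oscillation on $[\tau,\tau+\log^2\tau]$ is at most $\tau^{\delta/2}$.
\end{itemize}
The maximal norm on $[0,k]$ is also $o(k)$ in probability. With \eqref{eq:Abeta}, this handles (R1) and the second part of (R2). For the first part of (R2), an interval $[n,n+\frac12\log^2n]\subset[0,t]$ contains no age with probability $e^{-\log^2n}$, which is summable over integers $n$.

By \eqref{eq:tail} and Lemma~\ref{lem:outer}, the expected number of clouds violating (R3) is at most $Ce^{-k/2}\int_0^t(1+\hat\tau)^{-2}\d\tau\le Ce^{-k/2}$.

For (R4), take a $1/6$-net of the sphere in question, with at most $C\tau_i^{d-1}$ points. Apply Lemma~\ref{lem:inner} with $w=\tau_i$ and $q=d+1$ at each of them. The expected number of clouds violating (R4) is then at most $C\int_k^\infty\tau^{-2}\d\tau$.

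The last assertion follows from Lemma~\ref{lem:barrier} and \eqref{eq:transfer}.
\end{proof}

The next lemma is deterministic, and is the source of the threshold $\ell_t^+$. Put $\Lambda(\tau):=\frac12\hat\tau^{1/2-\delta}$.

\begin{lemma}[Envelope]\label{lem:envelope}
Let $k\ge10$. There is $C=C(K,k,\delta)$ such that on $\Ereg$, for large $t$, we have $\|\cS_\tau\|\le r(1-\tau/t)+C-\Lambda(\tau)$ for all $\tau$. Moreover, every point $p$ of a cloud of age $\tau$ satisfies the following.
\begin{enumerate}[\rm(i)]
\item $\|p\|\le r+C-\Lambda(\tau)$.
\item If $\tau\ge t/2$, then
\[
 \|p\|\le\mu_t+C-\Lambda(\tau)+C_0\log\Big(1+\frac{\|p^{(2)}\|}{\sqrt t}\Big),\qquad
 |p^{(1)}|\le\mu_t+C-\Lambda(\tau)-\frac{\|p^{(2)}\|^2}{8t}.
\]
\item If $(\log t)^3\le\tau\le t/2$, then $\|p\|\le\mu_t-\log t$. If $\tau\le(\log t)^3$, then $\|p-r\e_1\|\le(\log t)^4$.
\end{enumerate}
\end{lemma}

\begin{proof}
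If $\hat\tau\ge k$, then (R1) gives $\cS_\tau^{(1)}\ge t-\tau\ge\hat\tau$, and so $\|\cS_\tau\|\le\cS^{(1)}_\tau+\|\Y_\tau\|^2/(2\hat\tau)$. Therefore, for all $\tau$,
\begin{equation}\label{eq:normS}
 \|\cS_\tau\|\le r(1-\tau/t)-2\Lambda(\tau)+\hat\tau^{2\delta}+C .
\end{equation}
Half of the term $2\Lambda(\tau)$ absorbs $\hat\tau^{2\delta}$ and any fixed multiple of $\log(2+\hat\tau)$, at the cost of a constant. This proves the bound on $\cS_\tau$. Adding the first bound of (R3) to \eqref{eq:normS} and using \eqref{eq:elementary} gives (i).

For (ii), write $p=\cS_\tau+z$. When $\tau\ge t/2$ we have $\mu_\tau=m_\tau-\ell_t^++O(1)$, and
\[
 1+\|z^{(2)}\|/\sqrt\tau\le2\big(1+\|p^{(2)}\|/\sqrt t\big)(1+\|\Y_\tau\|),\qquad \log(1+\|\Y_\tau\|)\le C+\log(2+\hat\tau).
\]
The second bound of (R3), with \eqref{eq:normS} and \eqref{eq:elementary}, now gives the first inequality. Since $\|p\|\le2t$ by (i), we have $|p^{(1)}|\le\|p\|-\|p^{(2)}\|^2/(4t)$. The second inequality follows because $C_0\log(1+y)\le C+y^2/8$.

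The first part of (iii) follows from (i), as $\Lambda(\tau)\gg\log t$ in that range. The second follows from (R1) and (R3).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bessel}}
Fix $K$. We show that $Z$ depends essentially only on the two ends of the spine. Let $E_n^{\max}$ be defined like $\Emax$, using only the clouds with $\hat\tau_i\le n$. Put
\[
 J_n:=\int_{\{\hat\tau\le n\}}V_\tau\,\nu(\d\tau),\qquad Z_n:=c_t(r)e^{J_n}\mathbf 1_{E_n^{\max}}.
\]
By \eqref{eq:nu}, $\E^\Q[J-J_n]\le Cn^{-1/2}$. By Lemma~\ref{lem:envelope}(i), the events $E_n^{\max}$ and $\Emax$ agree on $\Ereg$ once $n$ is large in terms of $K$ and $k$. Both $Z$ and $Z_n$ are at most $Ce^J$, which is bounded in $L^2(\Q)$. With Lemma~\ref{lem:regular}, we obtain
\begin{equation}\label{eq:Zn}
 \lim_{n\to\infty}\limsup_{t\to\infty}\E^\Q|Z-Z_n|=0 .
\end{equation}

Let $F$ be a bounded Lipschitz function on $C([0,N],\R^d)$. Let $F_t$ be its value at the rescaled spine, and $\bar F:=\E F(R,\W)$. The variable $Z_n$ is measurable with respect to the $\sigma$-field $\mathcal H_n$ generated by $r$, $\omega_0$, $\Pi$ and $(\beta_\tau,\Y_\tau)_{\hat\tau\le n}$.

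Given $\mathcal H_n$, the process $(\beta,\Y)$ on $[n,t-n]$ is a Brownian bridge whose endpoints are tight in $t$. Since $1\ll L^2\ll t$, the conditional law of $L^{-1}(\beta,\Y)_{\cdot L^2}$ converges in probability to Wiener measure. By \eqref{eq:Abeta}, $\E^\Q[F_t\mid\mathcal H_n]\to\bar F$ in probability. As $Z_n$ is bounded in $L^2$, it follows that $\E^\Q[Z_n(F_t-\bar F)]\to0$. Then \eqref{eq:Zn} gives $\E[(F_t-\bar F)\mathbf 1_{\Ebar}]\to0$. Letting $K\to\infty$ proves the first claim.

For the second claim, (R1) and \eqref{eq:Abeta} give $\|\beta_\tau\|\le2A_\tau$ on $[L^2,t/2]$ for large $t$. Hence, for $N\ge1$,
\[
 \Q\big(\Ereg,\ I_{TL}\not\subset[0,NL^2]\big)\le2^{3/2}\,\P\Big(\inf_{\sigma\ge N}R_\sigma\le2T\Big).
\]
The right side tends to $0$ as $N\to\infty$. We conclude by Lemmas~\ref{lem:barrier} and~\ref{lem:regular} and \eqref{eq:transfer}.\qed

\section{Proof of Theorem~\ref{thm:second}{\rm(a)}}\label{sec:spike}

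We first locate the clouds that meet the slab. We then compute their cross-sections by the Pythagorean theorem, as in \cite{KZ}.

Take $\delta$ with $13\delta\le\eta$, and work on an event $\Ereg$ of probability at least $1-\alpha$. Constants may depend on $K$, $k$ and $\delta$. Let $x_1$ be a large constant, and suppose that $x_1\le x\le\ell_t^+-x_1$. Put
\[
 \bar\tau:=x^{2+5\delta},\qquad y_x:=x^{3/2-2\delta},
\]
and note that $\bar\tau\le(\log t)^3$ for large $t$.

\subsection{The relevant clouds}
Let $p$ be a point of a cloud of age $\tau$ with $p^{(1)}>r-x$. Then $p^{(1)}>\mu_t-K+x_1$, so Lemma~\ref{lem:envelope}(ii) forces $\tau<t/2$. Part (i) of that lemma then gives $\Lambda(\tau)\le x+C$, whence $\tau\le\bar\tau$. By (R1) we also have $I_x\subset[0,\bar\tau]$, and
\begin{equation}\label{eq:small}
 |A_\tau|+\|\Y_\tau\|\le Cx^{1+5\delta}\qquad(\tau\le2\bar\tau).
\end{equation}
Taking $x=x_1$ and using (R3), we see that $\h_t$ and $|\Psi_t|$ are bounded by a constant at all depths in $[0,x_1]$. It therefore remains to prove that $|\h_t-\Psi_t|\le Cx^{1/2+12\delta}$ in the range above.

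At $\tau=x^{2-4\delta}$, (R1) gives $A_\tau\le x/2$. Hence
\begin{equation}\label{eq:Psilarge}
 \Phi_t(x)\ge y_x,\qquad\Psi_t(x,\theta)\ge y_x-Cx^{1+5\delta}.
\end{equation}

Let $\tau\le2\bar\tau$, so that $r\tau/t=\sqrt2\tau+O(1)$. For any $p$ in the slab at depth $x$, \eqref{eq:spine} gives
\[
 b:=p^{(1)}-\cS_\tau^{(1)}=\sqrt2\tau-(x-A_\tau)+O(1).
\]
For any radius $\fr=\sqrt2\tau+O(\log x)$, it follows from \eqref{eq:small} that
\begin{equation}\label{eq:pyth}
 \fr^2-b^2=2\sqrt2\,\tau(x-A_\tau)+O(x^{2+10\delta}).
\end{equation}

\subsection{Upper bound}
Let $p$ be a point counted in $\h_t(x,\theta)$, from a cloud of age $\tau\le\bar\tau$. By (R3) and \eqref{eq:pyth},
\[
 \|p^{(2)}-\Y_\tau\|^2\le2\sqrt2\,\tau(x-A_\tau)+Cx^{2+10\delta}.
\]
If the first term on the right is at most $y_x^2/4$, then $\|p^{(2)}\|\le y_x/2+Cx^{1+5\delta}\le\Psi_t(x,\theta)$. Otherwise $\tau\in I_x$ and $\|p^{(2)}-\Y_\tau\|\le h_\tau(x)+Cx^{1/2+12\delta}$. With $\psi:=\arg p^{(2)}\in\cK_\theta$, we get
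\[
 \|p^{(2)}\|\le\psi\cdot\Y_\tau+\|p^{(2)}-\Y_\tau\|\le\Psi_t(x,\theta)+Cx^{1/2+12\delta}.
\]

\subsection{Lower bound}
Let $\tau_0$ attain $\Psi_t(x,\theta)$. By \eqref{eq:small} and \eqref{eq:Psilarge}, $h_{\tau_0}(x)\ge y_x/2$. Hence $\tau_0\ge cy_x^2/x^{1+5\delta}\ge k$. By (R2) there is a cloud of age $\tau\in[\tau_0,\tau_0+\log^2\tau_0]$, and
\[
 2\sqrt2\,\tau(x-A_\tau)=h_{\tau_0}(x)^2+O(x^{2+8\delta}),\qquad\|\Y_\tau-\Y_{\tau_0}\|\le x^{3\delta}.
\]
Consider the sphere of radius $\mu_\tau-c_*\log\tau$ around $\cS_\tau$. By \eqref{eq:pyth}, it meets the hyperplane $\{p^{(1)}=r-x+\frac12\}$ in a sphere with center $\Y_\tau$ and radius $h=h_{\tau_0}(x)+O(x^{1/2+12\delta})$.

Choose $\psi$ within $O(1/x)$ of a direction attaining $\chi_\theta(\Y_{\tau_0})$, such that the $1/x$-neighborhood of $\psi$ in $\S^{d-2}$ lies in $\cK_\theta$. For $d=2$, take $\psi=\theta$. The ray in direction $\psi$ meets the smaller sphere at distance
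\[
 \psi\cdot\Y_\tau+\sqrt{h^2-\|\Y_\tau\|^2+(\psi\cdot\Y_\tau)^2}\ \ge\ \Psi_t(x,\theta)-Cx^{1/2+12\delta}
\]
from the axis. By (R4), the cloud has a point $p$ within $1/3$ of this intersection. This point lies in the slab. Moreover, $\arg p^{(2)}$ is within $O(1/y_x)=o(1/x)$ of $\psi$, so it lies in $\cK_\theta$. Thus $\h_t(x,\theta)\ge\Psi_t(x,\theta)-Cx^{1/2+12\delta}$.\qed

\section{Proof of Theorem~\ref{thm:bulk}}\label{sec:bulk}

Choose $K$ and $k$ so that $\Ereg$ has probability close to $1$, and work on this event. Put $a_0:=m_t-x$. Then
\[
 w=\mu_t-|a_0|,\qquad(x-\ell_t^+)(\ell_t^--x)=\mu_t^2-a_0^2,
\]
and points in the slab satisfy $|p^{(1)}-a_0|\le K+1$. We take $w$ large in terms of $K$ and $k$, so that additive constants are at most $\log w$. Since $\mu_t+|a_0|\ge w$, a point of the slab satisfies
\begin{equation}\label{eq:convert}
 \|p\|\le\mu_t+C\log w\ \Longrightarrow\ \|p^{(2)}\|^2\le(\mu_t^2-a_0^2)\big(1+C'w^{-1}\log w\big).
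\end{equation}
Likewise, $\|p\|\ge\mu_t-C\log w$ implies the matching lower bound. Here $C'$ depends only on $C$.

\subsection{Upper bound}
Let $p$ be a point of the slab, from a cloud of age $\tau$. If $\tau\ge t/2$, the second inequality of Lemma~\ref{lem:envelope}(ii) gives $\|p^{(2)}\|^2\le8t(w+C)$. The first then gives $\|p\|\le\mu_t+C_0\log w$. If $\tau\le t/2$, part (iii) gives either $\|p\|\le\mu_t$ or $\|p^{(2)}\|^2\le(\log t)^8\le\mu_t^2-a_0^2$. With \eqref{eq:convert}, this proves the upper bound.

Parts (ii) and (iii) also show that all of $\cX_t$ satisfies $p^{(1)}\ge-\mu_t-C$. This proves the assertion for depths beyond $\ell_t^-$.

\subsection{Lower bound}
Fix a finite set $\mathcal M\subset\S^{d-2}$ and $c'>0$ such that every cap $\cK_\theta$ contains the $c'$-neighborhood of some $\psi\in\mathcal M$. For $a\in\frac14\Z$, put $w_a:=\mu_t-|a|$. Let $w_1$ be large in terms of $k$. Let $F$ be the event that for all $\psi\in\mathcal M$ and all $a\in\frac14\Z$ with $w_a\ge w_1$, some $p\in\cX_t$ satisfies
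\begin{equation}\label{eq:target}
 |p^{(1)}-a|\le\tfrac14,\qquad\|\arg p^{(2)}-\psi\|<c',\qquad\|p\|\ge\mu_t-(c_2+1)\log w_a .
\end{equation}
Here $c_2$ is the constant of Lemma~\ref{lem:inner} with $q=2$. Every slab contains $\{|p^{(1)}-a|\le\frac14\}$ for some $a\in\frac14\Z$. So the lower bound holds on $F\cap\Ereg$. By \eqref{eq:transfer}, it suffices to show that
\begin{equation}\label{eq:Fbound}
 \Q(\Ereg\setminus F)\le e^{-2k}+C/w_1 .
\end{equation}

Under $\Q$, the largest age $\tau$ is at least $t-k$ with probability $1-e^{-2k}$. Condition on $r$, on a spine satisfying (R1), and on such a $\tau$. Then $\|\cS_\tau\|\le3k$, and the oldest cloud is a standard BBM started from $\cS_\tau$ and run for time $\tau$. Given $a$ and $\psi$, set
\[
 \fr:=\mu_\tau-c_2\log(w_a/2),\qquad b:=a-\cS_\tau^{(1)},\qquad h:=\sqrt{\fr^2-b^2},\qquad e:=(b,h\psi)/\fr .
\]
We have $\fr\ge t$, $\fr+|b|\le3t$ and $\fr-|b|\in[w_a/2,2w_a]$. Hence $tw_a/2\le h^2\le6tw_a$.

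Apply Lemma~\ref{lem:inner} with parameter $w_a/2\le\tau$. With probability at least $1-4w_a^{-2}$, the cloud contains a point
\[
 p=\cS_\tau+(\fr+\xi)e+z',\qquad|\xi|\le\tfrac18,\quad z'\perp e,\quad\|z'\|\le2\sqrt t/w_a .
\]
Because $z'\perp e$, we have $|z'\cdot\e_1|\le\|z'\|\,h/\fr\le5/\sqrt{w_a}\le\frac18$. So $|p^{(1)}-a|\le\frac14$. Next, $\|p^{(2)}-h\psi\|\le3k+1+2\sqrt t/w_a$, which is an arbitrarily small fraction of $h$ when $w_1$ is large. Finally, $\|p\|\ge\fr-3k-1$. Thus $p$ satisfies \eqref{eq:target}. Summing $4w_a^{-2}$ over $a$ and $\psi$ gives \eqref{eq:Fbound}.\qed

\section{Proof of Theorem~\ref{thm:window}}\label{sec:window}

Fix a sign $\pm$. A \emph{test function} is a bounded Lipschitz function $\varphi:\R\times\R^{d-1}\to[0,\infty)$ that vanishes outside $[-K,\infty)\times\{\|y\|\ge1/K\}$ for some $K$. Let
\[
 c(\varphi):=\fc_1\int_\R e^{-\sqrt2z}\,\E\Big[1-\exp\Big(-\sum_{\Delta\in\cD}\varphi(z+\Delta,\mathbf N_1)\Big)\Big]\d z .
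\]

\begin{proposition}\label{prop:laplace}
For every test function $\varphi$ and every bounded continuous $f$,
\[
 \lim_{t\to\infty}\E\Big[f(\zeta_t)\exp\Big(-\sum_{p\in\cX_t}\varphi\big(\pm p^{(1)}-\mu_t,\ p^{(2)}/\sqrt t\big)\Big)\Big]
 =\E\big[f(\zeta)\,e^{-c(\varphi)D_\infty(\pm\vartheta)}\big].
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Consider the points $(z,y)=(\pm p^{(1)}-\mu_t,\,p^{(2)}/\sqrt t)$ for $p\in\cX_t$. By the proposition, they converge jointly with $\zeta_t$ to the points $(\xi_i+\Delta,\mathbf N_i)$, $\Delta\in\cD^{(i)}$, and $\zeta$. The convergence is that of finite point measures on each set $[-K,\infty)\times\{\|y\|\ge1/K\}$.

The point $p$ lies in the slab at depth $\ell_t^\pm+x$ exactly when $\pm z-\zeta_t\in(-x,-x+1]$. For fixed $(x,\theta)$, almost surely no limit point lies on the boundary of this condition or of the condition $\arg y\in\cK_\theta$. The continuous mapping theorem gives finite-dimensional convergence of the maximum of $t^{-1/2}\h_t$ and any fixed positive constant. Let that constant tend to $0$.
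\end{proof}

\subsection{A fixed direction}
For $v\in\cN_n$, let $\cT_v$ be the subtree of $v$ during $[n,t]$. For $\omega\in\S^{d-1}$, put
\[
 \Sigma_v(\omega):=\sum_p\varphi\big(\pm p^{(1)}-\mu_t,\ p^{(2)}/\sqrt t\big),\qquad\Sigma(\omega):=\sum_{v\in\cN_n}\Sigma_v(\omega),
\]
where $p$ ranges over the images under $\cR_\omega$ of the final positions in $\cT_v$. The sum in Proposition~\ref{prop:laplace} is $\Sigma(\theta_t^*)$.

\begin{lemma}\label{lem:fixed}
Almost surely, $\E[e^{-\Sigma(\omega)}\mid\cF_n]$ converges as $t\to\infty$, uniformly in $\omega$, to a continuous function $G_n(\omega)$. For each $\omega$, $G_n(\omega)=\E[e^{-c(\varphi)D_\infty(\pm\omega)}\mid\cF_n]$ almost surely.
\end{lemma}

\begin{proof}
Condition a BBM on its genealogy and its first coordinates. The vectors $\B^{(2)}_t(v)/\sqrt t$ are then centered and jointly Gaussian. The covariance of two of them is $t^{-1}\mathrm{Id}$ times their splitting time. By the genealogical statement after \eqref{eq:1d}, among the particles above $\mu_t-K$ these vectors are asymptotically equal within a clan and independent standard Gaussians across clans. So \eqref{eq:1d} gives
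\[
 \E\exp\Big(-\sum_{v\in\cN_t}\varphi\big(\B_t^{(1)}(v)-\mu_t+a,\ (\B^{(2)}_t(v)+b)/\sqrt t\big)\Big)\to\E\exp\big(-c(\varphi)e^{\sqrt2a}D_\infty(\e_1)\big).
\]
The convergence is uniform over bounded $a$ and $b$, since $\varphi$ is Lipschitz and the number of nonzero terms is tight. Apply this to each $\cT_v$, which has duration $t-n$. By rotation and reflection invariance, the shift is $a=\pm\omega\cdot\B_n(v)-\sqrt2n+o(1)$. Multiply over $v\in\cN_n$ and use \eqref{eq:decomp}.
\end{proof}

\subsection{Resampling}
Let $(\cT'_v)_{v\in\cN_n}$ be copies of the subtrees that are independent of the originals given $\cF_n$. They form a second BBM, which agrees with the first up to time $n$. Define $\Sigma'_v$ and $\Sigma'$ from them. The direction $\theta_t^*$ and the variable $\zeta_t$ always refer to the first BBM.

\begin{lemma}\label{lem:resample}
$\displaystyle\lim_{n\to\infty}\limsup_{t\to\infty}\big|\E\big[f(\zeta_t)\big(e^{-\Sigma(\theta_t^*)}-e^{-\Sigma'(\theta_t^*)}\big)\big]\big|=0$.
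\end{lemma}

\begin{proof}
Take $K$ large enough for the support of $\varphi$. By tightness, and since $K$ may be increased, it suffices to work on $\{\zeta_t\ge-K\}$. Let $v^*\in\cN_n$ be the ancestor of $u^*$, and let $\cG:=\sigma(\cF_n,v^*,\cT_{v^*})$. Given $\cG$, the trees $\cT_v$ with $v\ne v^*$ are independent. Each has the law of $\cT'_v$ conditioned on all its final positions having norm less than $R_t^*$.

Fix a small angle $\kappa>0$. Split $\cN_n\setminus\{v^*\}$ into $\cV_{\rm near}$ and $\cV_{\rm far}$, according to whether the angle between $\B_n(v)$ and $\pm\theta_t^*$ is at most $\kappa$ or larger. Choose $\lambda\in[1,\sqrt2)$ with $1-\sqrt2\lambda+\frac12\lambda^2\cos^2\kappa<0$. This is possible because the expression equals $-\sin^2\kappa$ at $\lambda=\sqrt2$. By the many-to-one formula,
\[
 \Xi_n:=\sum_{v\in\cN_n}e^{\lambda(\|\B_n(v)\|\cos\kappa-\sqrt2n)}\quad\text{satisfies}\quad\E\,\Xi_n\to0 .
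\]
By \eqref{eq:tail}, for large $t$,
\begin{equation}\label{eq:contrib}
 \P\big(\Sigma'_v(\theta_t^*)\ne0\mid\cG\big)\le Ce^{\lambda(\pm\theta_t^*\cdot\B_n(v)-\sqrt2n)}.
\end{equation}
Below we let $t\to\infty$, then $n\to\infty$, and finally $\kappa\to0$.

\emph{The subtree of $v^*$.} Work on an event $E^{\rm reg}_{K_1,k}$ of probability close to $1$. Apart from $u^*$, the descendants of $v^*$ lie in the clouds of age at most $t-n$. For large $n$, Lemma~\ref{lem:envelope}(ii) and (iii) show that each of them has $|p^{(1)}|<\mu_t-K$ or $\|p^{(2)}\|<\sqrt t/K$. Hence $\Sigma_{v^*}(\theta_t^*)=0$. The same lemma gives
\[
 \|\B_n(v^*)\|=\|\cS_{t-n}\|\le\sqrt2n+C-\tfrac12n^{1/2-\delta}.
\]
By \eqref{eq:contrib}, we also have $\Sigma'_{v^*}(\theta_t^*)=0$ with probability tending to $1$.

\emph{The far subtrees.} Given $\cG$, the conditioning on each $\cT_v$ has probability at least $\pi_{t,n}:=\P(\zeta_t<-K\mid\cF_n)$. So \eqref{eq:contrib} gives
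\[
 \P\big(\exists v\in\cV_{\rm far}:\ \Sigma_v(\theta_t^*)+\Sigma_v'(\theta_t^*)\ne0\mid\cG\big)\le C\,\Xi_n\,(1+1/\pi_{t,n}).
\]
By \eqref{eq:stable} and martingale convergence, $\pi_{t,n}$ tends to $\exp(-\fc_de^{\sqrt2K}\bar D)>0$. The right side therefore tends to $0$ in probability.

\emph{The near subtrees.} Given $\cG$, the total variation distance between the laws of $(\cT_v)_{v\in\cV_{\rm near}}$ and $(\cT'_v)_{v\in\cV_{\rm near}}$ is the probability that the conditioning fails. This is at most the probability that some $\cT'_v$ with $v\in\cV_{\rm near}$ has a final position $p$ with $\|p\|\ge m_t-K$. There are two cases.

If the angle between $p$ and $\B_n(v)$ exceeds $\kappa$, then $\|p-\B_n(v)\|\ge m_t-K-\|\B_n(v)\|\cos\kappa$. By \eqref{eq:tail}, this happens for some $v$ with conditional probability at most $C\,\Xi_n$.

Otherwise $\arg p$ is within angle $2\kappa$ of $\pm\theta_t^*$. Let $U_j$ be the caps of angular radius $3\kappa$ centered at the points of a finite $\kappa$-net of $\S^{d-1}$. The conditional probability of this second case is at most
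\[
 \max_j\P\big(\cE_t([-K,\infty)\times U_j)>0\mid\cF_n\big).
\]
By \eqref{eq:void}, the limit of its expectation as $t\to\infty$ is at most
\[
 \E\Big[1\wedge\fc_de^{\sqrt2K}\max_j\int_{U_j}D_\infty\Big].
\]
This does not depend on $n$. It tends to $0$ with $\kappa$, because $D_\infty$ is almost surely integrable.

Since $f(\zeta_t)$ and $\theta_t^*$ are $\cG$-measurable, the three steps prove the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
The second BBM is independent of $(\zeta_t,\theta_t^*)$ given $\cF_n$. Lemma~\ref{lem:fixed} and \eqref{eq:stable} therefore give
\[
 \lim_{t\to\infty}\E\big[f(\zeta_t)e^{-\Sigma'(\theta_t^*)}\big]=\E\big[f(\zeta)G_n(\vartheta)\big].
\]
By martingale convergence and Fubini's theorem, almost surely $G_n(\omega)\to e^{-c(\varphi)D_\infty(\pm\omega)}$ for almost every $\omega$. Given the BBM, the law of $\vartheta$ is absolutely continuous, so this convergence holds at $\omega=\vartheta$. Let $n\to\infty$ and apply Lemma~\ref{lem:resample}.
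\end{proof}

\end{document}
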